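# Quantum-Classical Non-Adiabatic Dynamics: Coupled Trajectories with a Proven Semiclassical Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled-trajectory methods based on the exact factorization describe wave packet splitting and electronic decoherence, but their approximations are uncontrolled. We construct a deterministic two-state scheme that conserves the norm and energy of every trajectory and produces no spurious population transfer, and we prove that it has the correct semiclassical limit. For a wave packet that branches at $K$ avoided crossings, $N$ trajectories reproduce observables bounded by one with an asymptotic error of at most $2K/N$, in any nuclear dimension. The scheme also converges at a generic conical intersection. At a first avoided crossing, or at an isotropic cone, it reproduces the splitting itself: the nuclear density, the step in the time-dependent potential, and the whole decay curve of the coherence.

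## I. Introduction

When a nuclear wave packet passes a region of non-adiabatic coupling, its components on different surfaces separate and electronic coherence is lost. Ehrenfest dynamics misses both effects, and the electronic equation of standard surface hopping [1] misses the second. Agostini, Min, Abedi and Gross [2] recovered them from the exact factorization [3]. Their coupled-trajectory mixed quantum-classical (CT-MQC) algorithm rests on five approximations and was validated on one-dimensional models.

Later work has repaired several of its defects. Energy conservation has been imposed on single trajectories [4] and on the ensemble [5], and the divergences arising in the ensemble version have been addressed in Ref. [6]. Missing terms involving the state-projected quantum momentum have been identified [7,8]. There are also coupled hopping schemes [9] and variational particle methods with exact invariants [10]. The accuracy of these methods is supported by numerical comparisons. Convergence theorems exist for wave packet constructions [11,12] and for certain hopping algorithms [13,14], but to our knowledge not for a coupled-trajectory scheme of the CT-MQC family.

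Here we give such a scheme and prove three things about it. (i) Its conservation laws hold exactly for any number of trajectories. (ii) It converges to the time-dependent Schrödinger equation (TDSE) through repeated avoided crossings, with the optimal order $1/N$, and through a conical intersection. (iii) It gives the asymptotically exact decoherence curve, which the quantum momentum of Ref. [2] does not.

Section II constructs the algorithm, and Section III states it with its invariants. Section IV compares it analytically with the TDSE. The convergence proofs are in the Supporting Information. No simulations are reported.

## II. Coupled-trajectory algorithm

In dimensionless mass-weighted coordinates $x\in\mathbb R^D$, the TDSE is

$$i\varepsilon\partial_t\Psi=\Big(-\frac{\varepsilon^2}{2}\nabla^2+V\Big)\Psi,\qquad V=V_0+a\sigma_z+b\sigma_x. \tag{1}$$

The real functions $V_0,a,b$ are smooth and bounded, with bounded derivatives. The surfaces are $E_\pm=V_0\pm\Delta/2$, where $\Delta=2\sqrt{a^2+b^2}$. The real eigenvectors are $\varphi_\pm$, the projectors are $\Pi_\pm$, and the coupling vector is $d=\varphi_+\cdot\nabla\varphi_-$.

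This section only motivates the equations. The proofs do not assume its approximations.

### A. The Lagrangian frame

Write $\Psi=\chi\Phi$ with $|\Phi|=1$. Let $n_\pm=|\Pi_\pm\Psi|^2$, and let $\rho=n_+/|\chi|^2$ be the conditional population of the upper state. Where the coupling is negligible, each $n_\pm$ obeys a continuity equation with its own velocity field $p_\pm$. The trajectories that carry $|\chi|^2$ move with $P=\rho p_++(1-\rho)p_-$. Along them, with $f=p_+-p_-$ and $\lambda=\ln[\rho/(1-\rho)]$,

$$\dot\lambda=-f\cdot\big[(1-\rho)\nabla\ln n_++\rho\nabla\ln n_-\big]-\nabla\cdot f. \tag{2}$$

The quantum momentum of the total density contains the same two gradients with their weights interchanged. The importance of the projected densities was recognized in Refs. [7,8].

### B. The momentum difference

The *first approximation* takes $f$ to be uniform over the packet and fixes it by energy balance, as in Refs. [4,5]. We define

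$$G=\nabla a\nabla a^T+\nabla b\nabla b^T=\tfrac14\nabla\Delta\nabla\Delta^T+\Delta^2dd^T,$$

$$f=-\frac{\Delta\,GP}{Z},\qquad \theta=\frac{P\cdot GP}{Z},\qquad Z=P\cdot GP+\Delta\operatorname{tr}G+\varepsilon. \tag{3}$$

Then $f\cdot P=-\theta\Delta$, and nothing diverges at a turning point. Near a transversal crossing, $\theta\simeq1$. The vector $f$ lies in the branching plane, which is also the plane used for momentum rescaling in Ref. [15].

### C. Quantum momentum

The *second approximation* treats $n_\pm$, while they separate, as Gaussians with a common frozen covariance $\Sigma$. Let $\alpha$ be the distance between their centres in the metric $\Sigma^{-1}$. Let $\zeta$ be the normalized coordinate along $f$, measured from the mean position, and let $w$ be the total upper population. Equation (2) becomes

$$\dot\lambda=\dot\alpha\,(\zeta+\alpha\rho-\mu),\qquad \dot\zeta=\dot\alpha\,(\rho-w),\qquad \dot\alpha=(f\cdot\Sigma^{-1}f)^{1/2}, \tag{4}$$

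where $\mu$ is the same for all trajectories. As in Ref. [2], we fix this intercept by forbidding net population transfer.

The *third approximation* assigns the initial $\zeta$ of a trajectory from its rank along the direction of separation. Equation (4) then sorts the trajectories, as in the Bohmian account of the Stern–Gerlach experiment [16].

## III. Implementation

Trajectory $I$ carries $R^I,P^I,\Phi^I$. Put $\rho^I=|\Pi_+\Phi^I|^2$ and $m^I=\rho^I(1-\rho^I)$. The equations of motion are

$$\dot R^I=P^I,\qquad \dot P^I=-\langle\Phi^I|\nabla V|\Phi^I\rangle+m^I\Gamma^If^I, \tag{5}$$

$$\dot\Phi^I=-\frac i\varepsilon V\Phi^I+\frac12\theta^I\Gamma^I(\Pi_+-\rho^I)\Phi^I. \tag{6}$$

The $N$ trajectories are grouped into *bundles*, and initially they form a single one. For a bundle of $N_B$ members, $w_B$ and $\bar f$ denote the means of $\rho^I$ and $f^I$. There is one parameter, $\Lambda\ge5$, and we set $\delta=e^{-\sqrt\Lambda}$.

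1. A *dormant* bundle has $\Gamma^I=0$, so its members follow Ehrenfest dynamics.

2. A bundle with $N_B\ge2$ becomes *active* when $w_B(1-w_B)$ reaches $2\delta$. With $S$ the covariance matrix of its positions at that time, record
$$\Sigma=S+N^{-1}(\operatorname{tr}S+\varepsilon)\mathbb 1.$$
Rank the members by increasing $\bar f\cdot\Sigma^{-1}R^I$, breaking ties by index. Give the member of rank $j$ the standard normal quantile of $(j-\frac12)/N_B$ as its $\zeta^I$, and set $\alpha=0$.

3. While the bundle is active,
$$\dot\alpha=(\bar f\cdot\Sigma^{-1}\bar f)^{1/2},\qquad \dot\zeta^I=\dot\alpha(\rho^I-w_B),\qquad \Gamma^I=\dot\alpha(g^I-\mu),$$
$$g^I=\zeta^I+\alpha\rho^I,\qquad \mu=\frac{\sum_J\theta^Jm^Jg^J}{\sum_J\theta^Jm^J}. \tag{7}$$
If the denominator vanishes, the coupling terms in Eqs. (5) and (6) vanish for any $\mu$.

4. When $\alpha$ reaches $\Lambda$, the members with $\rho^I\ge1-\delta$ form one dormant bundle and those with $\rho^I\le\delta$ form another. Each remaining member continues alone.

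The regrouping resembles cloning [17], but no trajectory is created and $R^I,P^I,\Phi^I$ never jump. A time step costs $O(N)$ operations at fixed $D$. No Landau–Zener formula or accumulated force is used.

**Theorem 1.** *The scheme has a unique solution for as long as no member of a bundle with $N_B\ge2$ meets $\Delta=0$. For all $N$ and $\varepsilon$:*

*(i) the norm $|\Phi^I|=1$ and the energy $\frac12|P^I|^2+\langle\Phi^I|V|\Phi^I\rangle$ are conserved on each trajectory;*

*(ii) the coupling terms do not contribute to $\frac{d}{dt}\sum_I\rho^I$;*

*(iii) if $V$ is invariant under a one-parameter group of translations or rotations, each trajectory conserves the corresponding momentum.*

*Proof.* The last term of Eq. (6) is orthogonal to $\Phi^I$ and adds $\theta^Im^I\Gamma^I$ to $\dot\rho^I$. These contributions sum to zero by Eq. (7). The coupling changes the energy at the rate $m^I\Gamma^I(f^I\cdot P^I+\theta^I\Delta)=0$. In (iii), the generator of the group is orthogonal to $\nabla V_0$, $\nabla a$ and $\nabla b$, hence to both forces in Eq. (5).

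The intercept $\mu$ is a convex combination of the $g^J$. Its weights $\omega=\theta m$ are smooth and nonnegative, so $|\nabla\omega|\lesssim\sqrt\omega$ locally. In Eqs. (5) and (6), $\mu$ is multiplied by quantities of size $O(\sqrt{\omega^I})$. The vector field is therefore locally Lipschitz. Energy conservation bounds the momenta and hence $\dot\alpha$, so regroupings cannot accumulate in time. ∎

## IV. Analytical tests

The initial state is

$$\Psi(0)=\varepsilon^{-D/4}u_0\Big(\frac{x-q_0}{\sqrt\varepsilon}\Big)e^{ip_0\cdot(x-q_0)/\varepsilon}\varphi(x),$$

where $u_0$ is a normalized Gaussian and $\varphi$ is one of $\varphi_\pm$. The trajectories start at $(q_0,p_0)+\sqrt\varepsilon(y^I,\eta^I)$ with $\Phi^I=\varphi(R^I)$. The offsets are drawn independently from the Wigner function of $u_0$ and are held fixed as $\varepsilon\to0$. We let

$$\Lambda\to\infty,\qquad \Lambda^2=o\big(\ln(1/\varepsilon)\big).$$

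Let $O_\pm(x,p)$ be smooth and bounded with bounded derivatives, and let $\hat O_\pm$ be their Weyl quantizations. Put $\|O\|=\max_\pm\sup|O_\pm|$. The error at the final time $T$ is

$$\mathcal E=\Big|\sum_\pm\langle\Pi_\pm\Psi|\hat O_\pm|\Pi_\pm\Psi\rangle-\frac1N\sum_I\big[\rho^IO_++(1-\rho^I)O_-\big](R^I,P^I)\Big|.$$

### (a) Repeated avoided crossings

Let $b=\sqrt\varepsilon\,c(x)$, with $V_0,a,c$ independent of $\varepsilon$. In this scaling, transition probabilities are of order one. A *branch* is a classical path on one of the surfaces $V_0\pm a$ that may continue on either surface at each zero of $a$. We assume that:

- the tree of branches has $K<\infty$ branching points in $(0,T)$, and $a\ne0$ on it at times $0$ and $T$;
- $p\cdot\nabla a\neq0$ and $c\ne0$ at each branching point;
- no two branches end at the same phase-space point on the same surface.

**Theorem 2.** *For every $D$, every $N$ and every choice of offsets,*

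$$\limsup_{\varepsilon\to0}\mathcal E\le\frac{2K}{N}\|O\|.$$

The order $1/N$ is optimal for equally weighted trajectories, because the weight they can place on a branch is a multiple of $1/N$. Independent random hops with probability $w$ have the larger statistical error $\sqrt{w(1-w)/N}$. The theorem applies even to identical initial conditions, for which the algorithm of Ref. [2] produces no splitting.

### (b) Conical intersection

Now let $V$ be independent of $\varepsilon$. Suppose the classical path on the initial surface reaches, at a time $t_*\in(0,T)$, a point where $a=b=0$ and $\nabla a,\nabla b$ are independent. Suppose its momentum there satisfies $p_*\cdot Gp_*>0$. Let $q_\pm(t)$ be the paths on $E_\pm$ that leave this point with momentum $p_*$ (see Refs. [11,12]). We assume that the three paths meet no other degeneracy in $[0,T]$.

The following notation covers a crossing of either type. In case (a), the $2\times D$ matrix $A$ has rows $\nabla a$ and $0$, and $h=(0,c)$. In case (b), it has rows $\nabla a$ and $\nabla b$, and $h=0$. Put

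$$v=Ap_*,\qquad k=-A^Tv/|v|,\qquad \beta(y)=\min_r|vr+Ay+h|.$$

For the Hamiltonian $(vr+Ay+h)\cdot(\sigma_z,\sigma_x)$, with $r$ as time, the Landau–Zener formula [18] states that the adiabatic state changes between $r=-\infty$ and $r=+\infty$ with probability $e^{-\pi\beta^2/|v|}$. Let $w(y)$ be the resulting upper population. It is constant in case (a).

The linearized classical flow maps $(y^I,\eta^I)$ to position offsets $y_*^I$ at the first crossing. These have a nondegenerate Gaussian density $n_*$ with covariance $\Sigma_*$ (Section SI.1). With $S_N$ their sample covariance, define

$$w_*=\int w\,n_*,\qquad w_N=\frac1N\sum_Iw(y_*^I),\qquad \Sigma_N=S_N+\frac{\operatorname{tr}S_N+1}{N}\mathbb 1.$$

Call two trajectories *concordant* if one of them has both the strictly larger $k\cdot\Sigma_N^{-1}y_*^I$ and the strictly larger $w(y_*^I)$. Let $W$ be the largest size of a set containing no concordant pair.

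**Theorem 3.** *In case (b), for almost every sample,*

$$\limsup_{\varepsilon\to0}\mathcal E\le2\|O\|\Big(\frac WN+|w_N-w_*|\Big).$$

*The right-hand side tends to zero almost surely as $N\to\infty$, unless $\beta(y)$ is proportional to $|k\cdot\Sigma_*^{-1}y|$.*

### (c) The decoherence curve

The packets separate on the time scale $\varepsilon^{1/4}$ after the first crossing. Let $q_\pm$ be the two outgoing paths, and put

$$|k|_*=(k\cdot\Sigma_*^{-1}k)^{1/2},\qquad \hat k=k/|k|_*,\qquad t_\alpha=t_*+\varepsilon^{1/4}(\alpha/|k|_*)^{1/2},$$

$$\xi=\frac{x-w_*q_+(t_\alpha)-(1-w_*)q_-(t_\alpha)}{\sqrt\varepsilon}.$$

We assume that $w(y)$ is constant along the direction $k$. This always holds in case (a). In case (b), it holds when $v$ is an eigenvector of $AA^T$, and thus for every direction of approach to an isotropic (Jahn–Teller) cone.

**Theorem 4.** *Fix $\alpha>0$. Consider the joint distribution of $(\xi,\rho)$ at time $t_\alpha$, both under the exact density $|\chi|^2$ and over the trajectories. The former as $\varepsilon\to0$, and the latter almost surely as $\varepsilon\to0$ and then $N\to\infty$, have the same weak limit. In this limit, $\xi$ has density $\nu_++\nu_-$ and $\rho=\nu_+/(\nu_++\nu_-)$, where*

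$$\nu_+(\xi)=(wn_*)\big(\xi-(1-w_*)\alpha\hat k\big),\qquad \nu_-(\xi)=\big((1-w)n_*\big)\big(\xi+w_*\alpha\hat k\big). \tag{8}$$

The scheme therefore reproduces both projected densities, and the step in the potential $E_-+\rho\Delta$. It also reproduces the decoherence indicator of Ref. [2], which is the mean of $\rho(1-\rho)$. At an avoided crossing, with $\mathcal N$ the standard normal density, its limit is

$$\mathcal C(\alpha)=\int\frac{w(1-w)\,\mathcal N(\zeta)\,\mathcal N(\zeta-\alpha)}{w\,\mathcal N(\zeta-\alpha)+(1-w)\,\mathcal N(\zeta)}\,d\zeta. \tag{9}$$

The term $\alpha\rho$ in Eq. (4) is necessary for this agreement. Replace it by $\kappa\alpha\rho$ and take $w=\frac12$. Symmetry gives $\mu=\kappa\alpha/2$, and Taylor expansion gives $\lambda=[\alpha+(1+2\kappa)\alpha^3/24]\,\zeta(0)+O(\alpha^5)$. Hence

$$\mathcal C=\frac14-\frac{\alpha^2}{16}+\frac{5-2\kappa}{192}\alpha^4+O(\alpha^6).$$

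Only $\kappa=1$ agrees with Eq. (9). The linear quantum momentum of Ref. [2] corresponds to $\kappa=0$, and its two-Gaussian expression to $\kappa=-1$. Both closures miss the limiting curve even when supplied with the exact width and momentum difference.

## V. Conclusions

A coupled-trajectory scheme of the CT-MQC form can be made conservative and asymptotically exact. The coupling through the intercept $\mu$ leaves at most one trajectory undecided at each avoided crossing, which gives the error $1/N$. The crossed weights in Eq. (2) give the exact decay of coherence.

The results concern two states and transversal crossings. They give no rate in $\varepsilon$, and the accuracy at a given nuclear mass remains to be tested numerically. Interference between separated branches is excluded by hypothesis, so the failures of Ref. [2] that involve recombining packets are not resolved here.

## Supporting Information

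Constants may depend on $V,T,D,N$ and the sample, but not on $\varepsilon$. When one crossing is discussed, it is placed at $x=0$, $t=0$.

### SI.1 – The exact dynamics

This section follows the matched asymptotics of Refs. [11,12]. It is included to obtain the estimates in the form needed here.

**Linearized flow.** Let $(q,p)$ be a branch, with surface $E$ and eigenvector $\varphi$. Let $E^0$ be the surface at $\varepsilon=0$, which drives the branch, and let $s$ be the time to the nearest crossing. For $s\ge\sqrt\varepsilon$, in a tube $|x-q|\le c_0s$,

$$\Delta\gtrsim s,\qquad|\partial^j\varphi|\lesssim s^{-j},\qquad|\partial^{j+1}E^0|\lesssim s^{-j},\qquad|\partial^j(E-E^0)|\lesssim\varepsilon s^{-1-j}. \tag{S1}$$

The linearized flow is $\ddot Y=-HY$, with $H=\operatorname{Hess}E^0(q)=O(1/s)$. In case (a), $H$ is bounded.

Before the first crossing, the kernel $(t-t')H(t')$ of the integrated equation is bounded. Gronwall's inequality gives $Y=O(1)$ and $\dot Y=O(1+|\ln s|)$, so $Y$ has a limit $y_*$. The map from initial data to $y_*$ has rank $D$. Otherwise, some $e\ne0$ would give $e\cdot Y=O(s|\ln s|)$ for all solutions, and the conserved Poisson bracket $\{e\cdot Y,e\cdot\dot Y\}=|e|^2$ would tend to zero.

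After a crossing, starting from $s=\tau\ge\sqrt\varepsilon$, Gronwall's inequality gives

$$|\dot Y|\lesssim|\dot Y(\tau)|+|Y(\tau)|\ln(1/\varepsilon). \tag{S2}$$

**Between crossings.** Put $y=(x-q)/\sqrt\varepsilon$ and $\Psi=\varepsilon^{-D/4}e^{i(\mathcal S+p\cdot(x-q))/\varepsilon}\psi$, where $\dot{\mathcal S}=p^2/2-E(q)$. Then

$$i\partial_t\psi=-\tfrac12\nabla_y^2\psi+\varepsilon^{-1}\big[V(x)-E(q)-\sqrt\varepsilon\,y\cdot\nabla E^0(q)\big]\psi.$$

We insert $u(t,y)(\varphi+\varepsilon\varphi_1)$, smoothly cut off to the tube, where

$$i\partial_tu=-\tfrac12\nabla^2u+\tfrac12(y\cdot Hy)\,u,\qquad\varphi_1=i(V-E)^{-1}(p\cdot\nabla)\varphi.$$

The inverse is taken on the complement of $\varphi$. The term $(V-E)\varphi_1$ cancels $ip\cdot\nabla\varphi$. Write $\langle y\rangle=1+|y|$. By Eq. (S1), the remaining terms are:

- the Taylor remainder of $E$, of size $\sqrt\varepsilon\langle y\rangle^3|u|/s^2$;
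- $\varepsilon u\,\partial_t\varphi_1$, of size $\varepsilon|u|/s^3$;
- kinetic terms, of size $\sqrt\varepsilon|\nabla u|/s+\varepsilon|u|/s^2$;
- cutoff terms, which are supported in $|y|\gtrsim s/\sqrt\varepsilon$ and obey the same bounds.

By unitarity, the $L^2$ error grows at a rate bounded by a constant times

$$\sqrt\varepsilon\,s^{-2}\|\langle y\rangle^3u\|+\sqrt\varepsilon\,s^{-1}\|\nabla u\|. \tag{S3}$$

Set $L_j=\varepsilon^{-4^{j-K}/10}$ for $0\le j\le K$, with $K=1$ in case (b). Thus $L_j=L_{j-1}^4\le\varepsilon^{-1/10}$. Around the $j$th crossing of a branch, we remove the window $|t|\le\tau_j=\sqrt\varepsilon L_j$. We show by induction that the profiles leaving this window satisfy

$$\|y^i\partial^lu\|\lesssim L_{j-1}^{|i|}L_j^{|l|},\qquad|i|+|l|\le3. \tag{S4}$$

For the profile equation, the Heisenberg operators $y$ and $-i\nabla$ evolve by the linearized flow. Equations (S2) and (S4) therefore give $\|\langle y\rangle^3u\|\lesssim(L_{j-1}+sL_j)^3$ after the crossing, and $\|y^i\partial^lu\|\lesssim L_j^{|i|+|l|}$ up to the next window. The latter bound also holds for $j=0$, on the first segment. The integral of Eq. (S3) over a segment is then at most a constant times

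$$L_{j-1}^3/L_j+\sqrt\varepsilon L_j^3+L_j^3/L_{j+1}\to0,$$

where terms referring to an absent crossing are omitted. The correction $\varepsilon\varphi_1$ and the part removed by the cutoff also tend to zero.

**In a window.** Write $L=L_j$ and use the frame $q=p_*t$, $p=p_*$. The change of frame shifts $y$ by $O(\sqrt\varepsilon L^2)$ and its momentum by $O(L)$, so the incoming state obeys Eq. (S4). With $t=\sqrt\varepsilon r$,

$$i\partial_r\psi=\big[\nabla V_0(0)\cdot(p_*r+y)+(vr+Ay+h)\cdot(\sigma_z,\sigma_x)\big]\psi-\tfrac12\sqrt\varepsilon\nabla^2\psi+O\big(\sqrt\varepsilon(1+r^2+y^2)\big)\psi.$$

Let $U(r,y)$ be the propagator of the bracket, starting from $r=-L$. Duhamel's formula gives $\partial_y^lU=O(L^{|l|})$. Hence $U\psi(-L)$ obeys Eq. (S4) and approximates $\psi$ with error $O(\sqrt\varepsilon L^3)$.

At $r=L$, cut off to $|y|\le c_0L$, project on $\varphi_\pm$, and pass to the frames of the outgoing branches. The resulting profiles $u_\pm$ obey Eq. (S4). For $|r|\ge L$ and $|y|\le c_0L$, the Landau–Zener model is adiabatic up to $O(1/L)$, by one integration by parts. Thus $|u_+|^2=w|u_{\rm in}|^2+o(1)$ and $|u_-|^2=(1-w)|u_{\rm in}|^2+o(1)$ in $L^1$.

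**Consequences.** Up to $o(1)$, $\Psi(T)$ is a sum of packets, one for each branch. Each packet concentrates at the end point of its branch, because $\sqrt\varepsilon L_K\to0$. Its weight $\pi_b$ is the product of the Landau–Zener factors in case (a), and is $w_*$ or $1-w_*$ in case (b). Packets with distinct end points or surfaces are asymptotically orthogonal. The exact expectation value therefore tends to

$$\sum_b\pi_b\,O(b), \tag{S5}$$

where $O(b)$ is the value of the observable at the end of branch $b$.

At the first crossing, $|u_{\rm in}|^2\to n_*$. Up to time $t_\alpha$, dropping the kinetic term from the profile equation costs $O(\varepsilon^{1/4}L_1^2)\to0$, so $|u_\pm|^2$ is asymptotically unchanged. Along the outgoing paths, $\nabla(E_+^0-E_-^0)\to-2k$ as $t\downarrow0$, which gives $q_+-q_-=kt^2+o(t^2)$. The projected densities therefore converge in $L^1$ to Eq. (8). This proves the quantum half of Theorem 4.

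### SI.2 – Estimates along one trajectory

From now on, $L=\varepsilon^{-1/10}$ and $\tau=\sqrt\varepsilon L$. A quantity is *negligible* if it is $O(\Lambda^{-n})$ for every $n$. Examples are $\delta$ and $\varepsilon^\sigma e^{C\Lambda^2}$, for any $\sigma,C>0$.

Put $C_\pm=\varphi_\pm\cdot\Phi$ and $z=C_+^*C_-$. Equations (5) and (6) give

$$\dot\rho=-2(P\cdot d)\operatorname{Re}z+\theta m\Gamma,\qquad \dot P=-\nabla E_--\rho\nabla\Delta+2\Delta\,d\operatorname{Re}z+m\Gamma f,$$

$$\dot z=\frac{i\Delta}{\varepsilon}z+(2\rho-1)P\cdot d+\tfrac12\theta\Gamma(1-2\rho)z.$$

The imaginary part of the last equation gives $\operatorname{Re}z=(\varepsilon/\Delta)[\operatorname{Im}\dot z+O(|\Gamma|)]$. Since $|d|\lesssim\Delta^{-1}$ and $|\nabla d|\lesssim\Delta^{-2}$,

$$\frac{d}{dt}\Big[\rho+\frac{2\varepsilon P\cdot d}{\Delta}\operatorname{Im}z\Big]=\theta m\Gamma+O\Big(\frac{\varepsilon}{\Delta^3}+\frac{\varepsilon|\Gamma|}{\Delta^2}\Big), \tag{S6}$$

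$$\frac{d}{dt}\big[P-2\varepsilon d\operatorname{Im}z\big]=-\nabla E_--\rho\nabla\Delta+m\Gamma f+O\Big(\frac{\varepsilon}{\Delta^2}+\frac{\varepsilon|\Gamma|}{\Delta}\Big). \tag{S7}$$

The crossing time $t^I$ of a trajectory is the zero of $a(R^I)$ in case (a), and is $t_*$ in case (b). Its window is $|t-t^I|\le\tau$. Outside the window, $\Delta\gtrsim|t-t^I|$. The corrections and integrated errors in Eqs. (S6) and (S7) are then $O(L^{-2})$ and $O(\sqrt\varepsilon/L)$, respectively, times $1+\int|\Gamma|dt$.

Before the first window, Eq. (S6) bounds the minority population by $O(\varepsilon/s^2)\ll\delta$, so the bundle is dormant. By Eqs. (S1) and (S7), the offset $(R^I-q)/\sqrt\varepsilon$ obeys the linearized equation with a perturbation whose time integral is $O(1/L)$. The Gronwall argument of Section SI.1 shows that the offset on entering the window is $y_*^I+o(1)$.

### SI.3 – Branching

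We say that a bundle *follows* a branch if its members lie at negligible phase-space distance from the branch and have minority populations at most $\delta+O(L^{-2})$.

**Step 1: transport.** Outside the windows, such a bundle stays dormant, because Eq. (S6) gives $w_B(1-w_B)<2\delta$. By Eq. (S7), its members feel the force of the branch up to a negligible integrated error. In case (a), this force is smooth, and Gronwall's inequality shows that the bundle keeps following the branch.

In case (b), Step 2 will give $|R^I-q_\pm|\le\eta t$ and $|P^I-p_\pm|\le\eta$ at regrouping, with $\eta$ negligible. Afterwards the force difference is at most $C|R^I-q_\pm|/t\le C(\eta+\max|P^I-p_\pm|)$, plus negligible terms. Gronwall's inequality applies again.

**Step 2: the active period.** Let a bundle with $N_B\ge2$ follow a branch into a crossing. It cannot become active before the first window opens. It is active by the time that window closes. Otherwise, the first member would undergo an unperturbed Landau–Zener passage (Step 3), which makes $w_B(1-w_B)$ of order one.

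In Steps 2–4, time is measured from activation. Put $\ell=(\operatorname{tr}S+\varepsilon)^{1/2}$. This length is negligible, and $\ell^2/N\le\Sigma\le2\ell^2$. At activation, one member is in its window and all others are within $O(\ell)$ of it. In case (b), $\ell\asymp\sqrt\varepsilon$.

As long as all momenta stay close to $p_*$, every window closes before a time $t_1=C(\tau+\ell)$. Also $\Delta^I\lesssim t_1$ for $t\le t_1$, and $\Delta^I\asymp t$ for $t\ge t_1$. Equation (3) gives $f^I=\Delta^I(k/|v|+o(1))$, so $\dot\alpha$ is comparable to the mean gap divided by $\ell$. Consequently

$$\alpha_1:=\alpha(t_1)\lesssim(\tau+\ell)^2/\ell\lesssim\sqrt\varepsilon L^2+\ell$$

is negligible, and $\alpha$ reaches $\Lambda$ at a negligible time $t_2\asymp\sqrt{\Lambda\ell}$.

Since $|\zeta^I|\le C+\alpha$, we have $|\Gamma^I|\lesssim(1+\alpha)\dot\alpha$ and $\int|\Gamma^I|dt\lesssim\Lambda^2$. The total impulse on a member is $O(\Lambda^2t_2)$, which is negligible. This confirms that the momenta stay close to $p_*$. It also shows that $1-\theta^I$ is negligible throughout.

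**Step 3: the passage.** For $t\le t_1$, accelerations are bounded and $\int|\Gamma^I|dt\lesssim\alpha_1$. Within its window, each trajectory is therefore a straight line up to $O(\tau^2)$. Equation (6) is the Landau–Zener equation there, up to a total error $O(\tau^3/\varepsilon+\alpha_1)$. The incoming minority amplitude is $O(\sqrt\delta)$.

In case (a), it follows that $\rho^I(t_1)=w+{}$negligible for all members. In case (b), $\rho^I(t_1)=w(y_*^I)+o(1)$. Almost surely $\beta(y_*^I)>0$, so no member hits the degeneracy. In both cases, the limits lie strictly between 0 and 1.

**Step 4: sorting.** On $[t_1,t_2]$, use $\alpha$ as the variable. Then

$$\lambda^I(\alpha)=\lambda^I(\alpha_1)+\int_{\alpha_1}^\alpha(g^I-\mu)\,d\alpha'+\text{negligible}. \tag{S8}$$

To see this, divide Eq. (S6) by $m^I$. While $m^I\ge e^{-C'\Lambda^2}$, the errors remain negligible. Equation (S8) in turn gives $|\lambda^I|\le C\Lambda^2$, so this lower bound persists if $C'>C$.

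Take two members with $\zeta^I>\zeta^J$ at activation. Their difference is at least some $\gamma>0$ that depends only on $N$. Suppose that $\lambda^I(\alpha_1)-\lambda^J(\alpha_1)\ge-\eta$, with $\eta$ negligible. This holds for every pair in case (a). In case (b), it holds for every concordant pair once $\varepsilon$ is small. Define

$$X(\alpha)=\lambda^I(\alpha_1)-\lambda^J(\alpha_1)+\int_{\alpha_1}^\alpha(g^I-g^J)\,d\alpha',$$

and enlarge $\eta$ so that $|X-(\lambda^I-\lambda^J)|\le\eta$.

While $X\ge-2\eta$, we have $\rho^I-\rho^J\ge-\eta$, because $d\rho/d\lambda\le\frac14$. Equation (7) then gives $\zeta^I-\zeta^J\ge\gamma-2\alpha_1-\Lambda\eta$, and hence

$$X'\ge\gamma-2\alpha_1-2\Lambda\eta\ge\gamma/2.$$

So $X$ increases throughout, and at regrouping $\lambda^I-\lambda^J\ge\gamma\Lambda/3$. At least one of the two members then has minority population at most $e^{-\gamma\Lambda/6}<\delta$.

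It follows that at most one member is left alone in case (a), and at most $W$ in case (b). The two new bundles follow the outgoing branches, by Steps 2 and 1.

**Step 5: counting.** By Eq. (S6) and Theorem 1(ii), $\sum_I\rho^I$ changes negligibly on $[t_1,t_2]$. The sizes of the new bundles therefore satisfy

$$N_+\le N_Bw+o(1),\qquad N_-\le N_B(1-w)+o(1),$$

with $w_N$ in place of $w$ in case (b). A bundle of one member is counted as lost at its next crossing.

In case (a), induction over the tree shows that $N_b\le N\pi_b+o(1)$ trajectories follow each final branch, and that at most $K$ are lost in total. The deficits $\pi_b-N_b/N$ are asymptotically nonnegative and sum to at most $K/N$. The lost trajectories contribute at most $K\|O\|/N$. Comparison with Eq. (S5) proves Theorem 2. The same count, together with the difference between $w_N$ and $w_*$, gives the bound in Theorem 3.

**Step 6: large $N$ in case (b).** By the law of large numbers, $w_N\to w_*$ and $\Sigma_N\to\Sigma_*$. The empirical law of $(k\cdot\Sigma_N^{-1}y_*^I,\,w(y_*^I))$ thus converges weakly. Its limit has a density when the two linear forms named in Theorem 3 are independent.

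Divide a large square into $M^2$ equal half-open cells. A set without concordant pairs meets at most one cell on each ascending diagonal, hence at most $2M-1$ cells. Their total area is $O(1/M)$. Letting $N$, then $M$, and then the square tend to infinity gives $W/N\to0$. ∎

### SI.4 – The decoherence curve

**The limit $\varepsilon\to0$.** Time is again measured from the first crossing. For $\tau\lesssim t\lesssim\varepsilon^{1/4}$, outside the windows,

$$f^I=2t(k+o(1)),\qquad\nabla\Delta=-2k+o(1),\qquad\theta^I\to1,\qquad\Sigma/\varepsilon\to\Sigma_N.$$

The bundle variable $\alpha$ therefore equals $t^2|k|_N/\sqrt\varepsilon+o(1)$, where $|k|_N^2=k\cdot\Sigma_N^{-1}k$. By Eqs. (7) and (S8) and continuous dependence, the variables converge on bounded intervals of $\alpha$ to the solution of

$$\frac{d\zeta}{d\alpha}=\rho-\mathbb E\rho,\qquad\frac{d\lambda}{d\alpha}=g-\frac{\mathbb E[mg]}{\mathbb E[m]},\qquad g=\zeta+\alpha\rho. \tag{S9}$$

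Here $\mathbb E$ is the mean over trajectories. Initially $\rho^I=w(y_*^I)$, and $\zeta^I$ is the quantile assigned to the rank of $k\cdot\Sigma_N^{-1}y_*^I$.

By Eq. (S6) and an integration by parts,

$$\int m\Gamma f\,dt=2k\Big(t\rho-\int\rho\,dt\Big)+o(\varepsilon^{1/4}).$$

The second term cancels $-\int\rho\nabla\Delta\,dt$ in Eq. (S7). Thus $P^I=p_*-t\nabla E_-^0+2t\rho^Ik+o(\varepsilon^{1/4})$, with the gradient taken as the outgoing limit at the crossing. A further integration gives

$$\xi^I\to y_*^I+\frac{k}{|k|_N}\int_0^{\alpha}(\rho^I-w_*)\,d\alpha'. \tag{S10}$$

**The continuum solution.** Write $\xi=\zeta\hat k+\xi_\perp$, with $\zeta=\hat k\cdot\Sigma_*^{-1}\xi$. Under $n_*$, the variable $\zeta$ is standard normal and independent of $\xi_\perp$. By assumption, $w$ depends only on $\xi_\perp$.

The densities in Eq. (8) move in $\zeta$ with velocities $1-w_*$ and $-w_*$. Their sum is therefore transported by $d\zeta/d\alpha=\rho-w_*$, where $\rho=\nu_+/(\nu_++\nu_-)$. Their ratio gives

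$$\lambda=\ln\frac{w}{1-w}+\alpha\zeta-\tfrac12(1-2w_*)\alpha^2.$$

Along the flow, $d\lambda/d\alpha=\zeta+\alpha\rho-(1-w_*)\alpha$. Since $\mathbb E\rho=w_*$ is constant, $\mathbb E[m\,d\lambda/d\alpha]=0$, so the last term equals $\mathbb E[mg]/\mathbb E[m]$. The distribution in Theorem 4 thus solves Eq. (S9), with $\mathbb E$ now the expectation under $n_*$.

**The limit $N\to\infty$.** The initial value $\ln[w/(1-w)]$ is square integrable under $n_*$. The empirical laws of the normalized projections of $y_*^I$ and of the quantiles both converge to the standard normal law in quadratic Wasserstein distance. Matching them by rank therefore has vanishing mean square error. Almost surely, the initial data $(y_*,\zeta,\lambda)$ can then be realized on one probability space so that they converge in $L^2$ to those of the continuum solution.

Let $Q$ be the $L^2$ distance between the two solutions $(\zeta,\lambda)$ of Eq. (S9). The functions $\rho$ and $m$ are bounded and Lipschitz in $\lambda$. On a bounded interval of $\alpha$, the continuum solution has $g$ bounded in $L^2$ and $\mathbb E[m]$ bounded below. By the Cauchy–Schwarz inequality, the two intercepts differ by $O(Q)$ while $Q$ is small. Hence $Q(\alpha)\le Q(0)+C\int_0^\alpha Q$, and Gronwall's inequality gives $Q\to0$.

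Finally, $|k|_N\to|k|_*$, and Eq. (S10) gives convergence of the positions. This completes the proof of Theorem 4. ∎
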